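\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\esep}{\varepsilon_{\mathrm{sep}}}

\begin{document}

\title{Computing Most Functions over a Multiple-Access Channel Is as Hard as Communicating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver wants a function of two independent messages, each from a set of size $U$, across a multiple-access channel. Karamchandani, Niesen, and Diggavi showed that for most functions it is first-order optimal to decode both messages, provided the channel is deterministic, the range of the function grows, and the error probability vanishes. We remove all three assumptions and sharpen the conclusion. Over any discrete memoryless channel of positive symmetric capacity, and for most functions with any given range, decoding both messages comes within $\eta$ of the optimal error probability at a cost of $O(\log(1/\eta))$ additional channel uses. At zero error the cost is $O(\log\log U)$. For one use of a random deterministic channel, we find the required output alphabet size up to a constant factor, also for highly unbalanced functions. Finally, we show that over additive channels, zero-error coding across arbitrarily many instances of the function gives no first-order gain.
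\end{abstract}

\section{Introduction}
\label{sec:intro}

A multiple-access channel (MAC) combines the signals sent over it. When this operation resembles the function that the receiver wants, the channel can do part of the computation, and the receiver need not learn the individual messages. The alternative is \emph{separation}: send both messages with an ordinary channel code and evaluate the function afterwards. This paper asks how much separation loses for a typical function.

\subsection{Summary of Results}

Let each message take $U$ values and the target function $W$ values. Let the channel have $X$ inputs per user and $Y$ outputs. Karamchandani, Niesen, and Diggavi \cite{knd} proved that separation is essentially optimal for most pairs of target function and \emph{deterministic} channel, in two senses. For many uses of a fixed channel, most functions need as many uses as the messages themselves, up to a factor $1+o(1)$, if $W\to\infty$ and the error probability is at most $1/(2\ln W)$ \cite[Theorem~4]{knd}. For one use of a random channel with polynomially many inputs, every balanced function has its zero-error threshold at $Y=U^{3+o(1)}$ \cite[Theorems~1 and~2]{knd}.

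Our main results, Theorems~\ref{thm:error} and~\ref{thm:small}, are nonasymptotic and hold for \emph{every} channel, noisy or not, and every $W\geq 2$. For most functions, the optimal error probability is $1-1/W$ times that of ordinary communication, up to small corrections to this probability and to the number of messages. A multiplicative version covers arbitrarily small error probabilities, including zero. The bounds become effective once $\log X=o(U\log W)$, and this condition cannot be weakened.

For a fixed channel this gives Theorem~\ref{thm:multi}. With $O(\log(1/\eta))$ additional channel uses, a number independent of $U$, separation comes within $\eta$ of the error probability of the best joint design. With $O(\log\log U)$ additional uses, it matches the best zero-error design. There is also a strong converse: at message rates above capacity, the receiver does essentially no better than a blind guess, even for a Boolean function.

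For one use of a random channel, Theorem~\ref{thm:threshold} replaces the threshold $U^{3+o(1)}$ by $\Theta(Um/\log X)$, where $m$ counts the message pairs on which the function differs from its most frequent value. This holds whenever $m\geq 48U\ln X$ and $X\geq U^{1+\alpha}$ for a fixed $\alpha>0$.

These results, like those of \cite{knd}, concern one instance of the function. Computation capacity \cite{nazer} allows joint coding of $k\to\infty$ instances. The encoders then vastly outnumber the functions, and counting them no longer gives a converse. Theorem~\ref{thm:block} is a converse that is uniform in $k$. It covers all zero-error codes over additive channels and, over any discrete channel, all codes that convey a sum determining the function values. The corresponding statement for unrestricted codes over arbitrary channels is not proved here; see Remark~\ref{rem:open}.

\subsection{Related Work}

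The closest work is \cite{knd}, from which we take the model and the method of choosing the function or channel at random and applying a union bound over encoders. Over noiseless links, computing a function is known to be often as hard as recovering its arguments; see Yao \cite{yao}, Ahlswede and Csisz\'ar \cite{ac}, Han and Kobayashi \cite{hk}, and Orlitsky and Roche \cite{or}. Zhu and Frey \cite{zf} study Boolean functions over noisy point-to-point channels when the transmitter does not know the function. Here the encoders know it and may be tailored to it.

Gains over separation go back to K\"orner and Marton \cite{km} and were developed for MACs by Nazer and Gastpar \cite{nazer}; see also \cite{pp}. Krithivasan and Pradhan \cite{kp} handle general functions by embedding them into abelian groups. Babai and S\'os \cite{bs} studied related embeddings of graphs into Cayley graphs. Theorem~\ref{thm:block} limits what embeddings of any block length can achieve.

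Several of our tools are standard. The second-moment step for Theorem~\ref{thm:error} is that of the leftover hash lemma \cite{ill}, and passing from a predictor to a short list is in the spirit of Goldreich and Levin \cite{gl}. Theorem~\ref{thm:small} uses the fact, familiar from Cover and Hart \cite{ch}, that sampling from the posterior at most doubles the error probability. Theorem~\ref{thm:block} is proved by bounding an additive energy \cite{tv}.

\subsection{Organization}

Section~\ref{sec:problem} fixes the model. Section~\ref{sec:main} states and discusses the theorems, and Section~\ref{sec:proofs} proves them. Three probabilistic lemmas are proved in the appendices.

\section{Problem Setting and Notation}
\label{sec:problem}

We write $\log$ for the binary and $\ln$ for the natural logarithm. The sets $\mc{U}=\{0,\ldots,U-1\}$, $\mc{W}$, and $\mc{X}$ have finite cardinalities $U,W,X\geq2$.

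A MAC $\bm{G}$ assigns to each $(x_1,x_2)\in\mc{X}^2$ a distribution for the output $\msf{y}$, which may lie in any measurable space. It is \emph{discrete} if the output alphabet is finite and \emph{deterministic} if the output is a function of the inputs. The deterministic MACs with $Y$ outputs form the set $\mc{G}(X,Y)$ of $X\times X$ matrices over $Y$ symbols. We regard $n$ memoryless uses of $\bm{G}$ as one MAC $\bm{G}^{\otimes n}$ with $X^n$ inputs per user.

The messages $\msf{u}_1,\msf{u}_2$ are independent and uniform on $\mc{U}$. A target function $a\colon\mc{U}^2\to\mc{W}$ is identified with its $U\times U$ matrix $\bm{A}$, and $\mc{A}(U,W)$ is the set of all such matrices. A code consists of encoders $f_1,f_2\colon\mc{U}\to\mc{X}$ and a decoder $\phi$ with values in $\mc{W}$. Transmitter $i$ sends $f_i(\msf{u}_i)$.

\begin{definition}
The \emph{computation error} is
\[
\eps(\bm{A},\bm{G})\defeq\min_{f_1,f_2,\phi}\Pp\bigl(\phi(\msf{y})\neq a(\msf{u}_1,\msf{u}_2)\bigr).
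\]
The \emph{communication error} $\eps_I(M,\bm{G})$ is the computation error of the identity function $(u_1,u_2)\mapsto(u_1,u_2)$ with $M$ messages per user. For $M=U$ we denote this function by $\bm{A}_I$.
\end{definition}

Fix a code attaining $\eps_I(U,\bm{G})$, chosen without reference to $\bm{A}$. The \emph{separation scheme} uses this code and applies $a$ to the decoded pair. Its error probability $\esep(\bm{A},\bm{G})$ satisfies
\begin{equation}
\label{eq:trivial}
\eps(\bm{A},\bm{G})\leq\esep(\bm{A},\bm{G})\leq\eps_I(U,\bm{G}).
\end{equation}

The \emph{symmetric capacity} of a discrete MAC is
\begin{equation}
\label{eq:capacity}
C\defeq\max\,\min\bigl\{I(\msf{x}_1;\msf{y}|\msf{x}_2,\msf{q}),\ I(\msf{x}_2;\msf{y}|\msf{x}_1,\msf{q}),\ \tfrac12 I(\msf{x}_1,\msf{x}_2;\msf{y}|\msf{q})\bigr\},
\end{equation}
with the maximum over distributions $p(q)p(x_1|q)p(x_2|q)$.

\section{Main Results}
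\label{sec:main}

We treat in turn one channel use, many channel uses, and many instances of the function.

\subsection{Single Channel Use}

We first fix the function and vary the channel. Let $m(\bm{A})$ be the number of entries of $\bm{A}$ that differ from a most frequent value.

\begin{theorem}
\label{thm:threshold}
Let $\bm{A}\in\mc{A}(U,W)$ have distinct rows and distinct columns, let $m=m(\bm{A})$, and let $p$ be the fraction of $\bm{G}\in\mc{G}(X,Y)$ with $\eps(\bm{A},\bm{G})=0$.
\begin{itemize}
\item[(a)] If $B\defeq\lfloor X/U\rfloor\geq2$ and $Y\geq\max\{2U^2,\,8Um/\ln B\}$, then
\[
p\geq1-2Ue^{-\sqrt{B}}.
\]
\item[(b)] If $Y\leq Um/(24\ln X)$, then
\[
p\leq X^{-U}+X^{2U}\Bigl(\frac{24\ln X}{U}\Bigr)^{m/4}.
\]
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:p_threshold}. Suppose that $X\geq U^{1+\alpha}$ for a fixed $\alpha>0$ and that $m\geq48U\ln X$. Since $m\leq U^2$, we have $24\ln X/U\leq1/2$, and the bound in (b) is at most $2X^{-U}$. Also $\ln B=\Theta(\ln X)$. Hence $p$ passes from $o(1)$ to $1-o(1)$ at
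\[
Y=\Theta(Um/\log X).
\]
Separation corresponds to $m=U^2-1$. In this range it is therefore optimal up to a constant factor in $Y$ \emph{if and only if} $m=\Omega(U^2)$, which is the balance condition of \cite{knd}. If $X$ is also polynomial in $U$, the theorem locates the threshold up to a factor $O(\log U)$ as soon as $m/U\to\infty$. Some such condition is needed: the equality function has $m=U$ and needs only $U^{1+o(1)}$ outputs \cite[Example~4]{knd}.

We now fix an arbitrary channel and vary the function.

\begin{theorem}
\label{thm:error}
Let $\bm{G}$ be any MAC and set
\[
\lambda\defeq\frac{\log X}{U\log W}.
\]
All but a fraction $2^{1-U}$ of the functions $\bm{A}\in\mc{A}(U,W)$ satisfy
\begin{align}
\eps(\bm{A},\bm{G})&\geq\Bigl(1-\frac1W\Bigr)\eps_I(M,\bm{G})-2\Bigl(\frac MU\Bigr)^{1/3}-4\lambda^{1/4}\quad\text{for all }1\leq M\leq U,\label{eq:lower}\\
\esep(\bm{A},\bm{G})&\leq\Bigl(1-\frac1W\Bigr)\eps_I(U,\bm{G})+U^{-1/2}.\label{eq:upper}
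\end{align}
\end{theorem}

The proof is in Section~\ref{sec:p_error}. In effect, the best receiver either narrows the message pair down to a short list or guesses the function value. The additive terms make \eqref{eq:lower} uninformative for very small error probabilities. The next theorem has no such terms.

\begin{theorem}
\label{thm:small}
Let $\bm{G}$ be any MAC and set $D\defeq\lceil\log X/\log W\rceil$. All but a fraction $2^{1-U}$ of the functions $\bm{A}\in\mc{A}(U,W)$ satisfy
\[
\eps_I(M,\bm{G})\leq80\,\eps(\bm{A},\bm{G})\qquad\text{for all }1\leq M\leq\frac{U}{60D}.
\]
\end{theorem}

The proof is in Section~\ref{sec:p_small}. In particular, a channel that computes more than a fraction $2^{1-U}$ of all functions without error also carries $\lfloor U/(60D)\rfloor$ messages per user without error.

\begin{example}
The dependence on $X$ in these theorems is necessary. Let $1\leq D\leq U$ and $\mc{X}=\mc{W}^D$, so that $\lambda=D/U$. Number the coordinates $0,\ldots,D-1$ and fix a surjection $j\colon\mc{X}\to\{0,\ldots,D\}$. The channel outputs coordinate $j(x_2)$ of $x_1$ if $j(x_2)<D$, and an erasure otherwise.

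Transmitter one sends the first $D$ entries of its row of $\bm{A}$. Transmitter two sends an input with $j(x_2)=\min\{u_2,D\}$. On an erasure, the receiver guesses the most frequent value in the remaining columns. Thus, for every $\bm{A}$,
\[
\eps(\bm{A},\bm{G})\leq(1-\lambda)(1-1/W),\qquad\text{whereas}\qquad\eps_I(M,\bm{G})\geq1-(W+1)/M^2 .
\]
If $W=o(U^2)$, we can take $M=o(U)$ with $W=o(M^2)$. So the last term in \eqref{eq:lower} cannot be replaced by $o(1)$ unless $\lambda\to0$. The case $D=U$, $W=M=2$ shows that Theorem~\ref{thm:small} is false with $2U/D$ in place of $U/(60D)$.
\end{example}

\subsection{Multiple Channel Uses}

Now let $\bm{G}$ be fixed and $U\to\infty$. Denote by $n_0(\bm{A})$ the least $n\geq1$ with $\eps(\bm{A},\bm{G}^{\otimes n})=0$.

\begin{theorem}
\label{thm:multi}
Let $\bm{G}$ be a discrete MAC with $C>0$, and let $W=W(U)\geq2$ be arbitrary. There is a constant $\kappa$, depending only on $\bm{G}$, such that for large $U$ all but a fraction $U2^{2-U}$ of the functions $\bm{A}\in\mc{A}(U,W)$ have the following properties.
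\begin{itemize}
\item[(a)] For all $n\leq\sqrt U$ and $U^{-1/9}\leq\eta\leq1/2$, with $r=\lceil\kappa\log(1/\eta)\rceil$,
\[
\esep(\bm{A},\bm{G}^{\otimes(n+r)})\leq\eps(\bm{A},\bm{G}^{\otimes n})+\eta .
\]
\item[(b)] For every fixed $\alpha\in(0,1)$,
\begin{align*}
\eps(\bm{A},\bm{G}^{\otimes n})&\geq1-1/W-o(1)&&\text{if }n\leq(1-\alpha)\log(U)/C,\\
\esep(\bm{A},\bm{G}^{\otimes n})&=o(1)&&\text{if }n\geq(1+\alpha)\log(U)/C.
\end{align*}
\item[(c)] If $\eps_I(2,\bm{G}^{\otimes\nu})=0$ for some $\nu$, then
\[
n_0(\bm{A})\leq n_0(\bm{A}_I)\leq n_0(\bm{A})+\kappa\log\log U .
\]
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:p_multi}. Part (b) contains \cite[Theorem~4]{knd}. The value $1-1/W$ is best possible, since blind guessing attains it. Part (a) shows that the agreement between computation and communication goes well beyond the first order. Part (c) requires no knowledge of the zero-error capacity. Its hypothesis is no restriction: if a function depending on both arguments can be computed without error, then each user can send a bit without error while the other sends a fixed codeword.

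\begin{example}
The binary adder MAC $y=x_1+x_2\in\{0,1,2\}$ has $C=3/4$. With $1.33\log U$ uses, most Boolean functions cannot be guessed with probability above $1/2+o(1)$. With $1.34\log U$ uses, both messages can be decoded reliably.
\end{example}

\subsection{Multiple Function Instances}

Let each user now hold a uniform vector in $\mc{U}^k$, and let the receiver want all $k$ coordinatewise values of $a$. The next definition is the block form of the embeddings in \cite{kp}.

\begin{definition}
A \emph{$k$-letter embedding} of $\bm{A}$ is a pair of maps $h_1,h_2$ from $\mc{U}^k$ to an abelian group such that
\[
h_1(\bm{u})+h_2(\bm{v})=h_1(\bm{u}')+h_2(\bm{v}')\quad\Longrightarrow\quad a(u_i,v_i)=a(u_i',v_i')\ \text{ for all }i.
\]
Its \emph{sum} is $\msf{z}\defeq h_1(\bm{\msf{u}})+h_2(\bm{\msf{v}})$, where $\bm{\msf{u}},\bm{\msf{v}}$ are the two independent message vectors.
\end{definition}

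\begin{theorem}
\label{thm:block}
Set $T\defeq\lceil6\log U/\log W\rceil+1$ and $\gamma\defeq2+\frac32\log T$. For all but a fraction $3U^{-T}+U^2W^{-U}$ of the functions $\bm{A}\in\mc{A}(U,W)$, the following hold for every $k\geq1$ and every $k$-letter embedding of $\bm{A}$.
\begin{itemize}
\item[(a)] The sum has entropy $H(\msf{z})\geq k(2\log U-\gamma)$.
\item[(b)] If some code lets the receiver recover $\msf{z}$ with error probability $\delta$ from $n$ uses of a discrete MAC with symmetric capacity $C$, then
\[
nC\geq k\bigl((1-2\delta)\log U-\gamma\bigr)-1 .
\]
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:p_block}. Note that $\gamma=O(\log\log U)$, and that $\gamma=O(1)$ if $W$ is at least a fixed positive power of $U$. Separation computes $C/\log U$ instances per channel use with vanishing error. By (b), conveying a sum improves this rate by a factor of at most $1+O(\log\log U/\log U)$.

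\begin{example}
Call a MAC \emph{additive} if $\mc{X}$ lies in an abelian group and $y=x_1+x_2$. The encoders of \emph{any} zero-error code for such a channel form an embedding whose sum is the channel output. Hence Theorem~\ref{thm:block} applies to all these codes.

Suppose that $\mc{X}$ is the whole group. Time sharing then sends $\frac12\log X$ bits per user and channel use without error, and $H(\msf{z})\leq n\log X$. So for most functions the zero-error computation capacity $R_0$, the supremum of $k/n$ over zero-error codes, satisfies
\[
\frac{\log X}{2\log U}\leq R_0\leq\frac{\log X}{2\log U-\gamma}.
\]
\end{example}

\begin{remark}
\label{rem:open}
One would like to show that most functions have computation capacity $(1+o(1))C/\log U$ over every discrete MAC, with vanishing error and no restriction on the code. We have neither a proof nor a counterexample. Our argument uses the embedding property at all message pairs, including atypical ones. The theorem of \cite{or} shows that, for a matrix with distinct rows, the first user must send $\log U$ bits per instance even to a receiver that knows the second message. The capacity is therefore at most $\log X/\log U$, and what remains open is the constant.
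\end{remark}

\section{Proofs}
\label{sec:proofs}

After some preliminaries, we prove the theorems in the order in which they were stated.

\subsection{Preliminaries}

A \emph{random function} or \emph{random channel} is a matrix with independent uniform entries, so that fractions become probabilities. We put $N\defeq U^2$.

Consider a forest whose vertices are positions in a random function. Exposing each tree from a root shows that the events ``both ends of this edge carry the same value'' are independent and have probability $1/W$. We call this \emph{forest independence}.

Restricting a code to uniformly random subsets of the messages shows that $\eps_I(M,\bm{G})$ is nondecreasing in $M$. Using two codes in succession therefore gives
\begin{equation}
\label{eq:concat}
\eps_I(U,\bm{G}^{\otimes(n+r)})\leq\eps_I(M,\bm{G}^{\otimes n})+\eps_I(\ell,\bm{G}^{\otimes r})\qquad\text{if }U\leq M\ell .
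\end{equation}

We use two known facts about a discrete MAC. As $n\to\infty$, $\eps_I(M,\bm{G}^{\otimes n})$ tends to $0$ if $\limsup\log(M)/n<C$, by the coding theorem \cite{ct}. It tends to $1$ if $\liminf\log(M)/n>C$, by the strong converse of Dueck \cite{dueck} and Ahlswede \cite{ahlswede}.

The following tail bounds are proved in Appendix~\ref{app:tails}.

\begin{lemma}
\label{lem:martingale}
Let $\xi_1,\ldots,\xi_N\in[0,1]$ be adapted to a filtration, with conditional means $\mu_j\leq1/W$ given the past. For $0<\lambda\leq1$,
\[
\Pp\Bigl(\sum_{j=1}^N(\xi_j-\mu_j)\geq5\sqrt\lambda\,N\Bigr)\leq W^{-3\lambda N}.
\]
\end{lemma}

\begin{lemma}
\label{lem:prefix}
In a sequence of independent events of probability $1/W$, let $\msf{F}_j$ count those among the first $j$ that occur. For $s>0$,
\[
\Pp(\msf{F}_j\geq3j/5+s\text{ for some }j)\leq W^{-s}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:threshold}}
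\label{sec:p_threshold}

Encoders permit zero error exactly when entries with different values in $\bm{A}$ receive different channel outputs. We call an assignment of inputs to some of the rows and columns \emph{valid} if this holds on the submatrix they span. Let the channel be random.

\emph{Part (a).} Call the $m$ entries counted by $m(\bm{A})$ \emph{rare}. List the $2U$ rows and columns, together called lines, in nonincreasing order of their numbers $d_1\geq\cdots\geq d_{2U}$ of rare entries. These numbers sum to $2m$, so $d_j\leq2m/j$. Give each line a pool of $B$ inputs of the corresponding user, with disjoint pools for each user.

At step $j$, try all inputs in the pool of line $j$ and keep one that preserves validity. A trial examines only the channel entries pairing the candidate with inputs already kept by the other user. These entries have not been examined before, and different candidates examine different entries. Given the past, the $B$ trials are thus independent.

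Expose the at most $U$ entries of a trial one at a time. An entry that is not rare must avoid at most $m$ outputs. A rare entry must avoid at most $j^2/4$ outputs, since $j$ lines span at most that many entries. Both numbers are at most $U^2\leq Y/2$. Using $1-x\geq e^{-2x}$ on $[0,1/2]$ and $d_jj^2\leq4Um$, a trial succeeds with probability at least
\[
\Bigl(1-\frac mY\Bigr)^U\Bigl(1-\frac{j^2}{4Y}\Bigr)^{d_j}\geq e^{-4Um/Y}\geq B^{-1/2}.
\]
A step fails with probability at most $(1-B^{-1/2})^B\leq e^{-\sqrt B}$, and there are $2U$ steps.

\emph{Part (b).} Put $\theta\defeq24\ln X/U$. We may assume $\theta<1$. Distribute the level sets of $a$ into two groups, always adding the next set to the smaller group. The group sizes never differ by more than the largest level set, which has size $U^2-m$. The final sizes $m_1\leq m_2$ therefore satisfy $m_1\geq m/2$ and $m_2\geq U^2/2$.

Since rows and columns are distinct, valid encoders are injective. Fix injective encoders, so that the $U^2$ outputs are independent and uniform. Validity requires that the two groups share no output. Set $r\defeq6Y\ln X/U$. By hypothesis, $r\leq m/4\leq m_1/2$.

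Expose the outputs of the first group in order. If fewer than $r$ distinct values appear, then at least $m_1/2$ positions repeat one of fewer than $r$ earlier values. A union bound over the set of such positions bounds this probability by
\[
2^{m_1}(r/Y)^{m_1/2}=\theta^{m_1/2}\leq\theta^{m/4}.
\]
If at least $r$ values appear, the second group avoids them with probability at most $e^{-rm_2/Y}\leq X^{-3U}$. Summing over the at most $X^{2U}$ encoder pairs proves (b).
\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:error}}
\label{sec:p_error}

Here and in the next subsection, $u$ and $u'$ denote message \emph{pairs}, and $\msf{u}=(\msf{u}_1,\msf{u}_2)$. For fixed encoders, let $\pi(u)\defeq\Pp(\msf{u}=u\mid\msf{y})$ be the posterior. It does not depend on the target function, and $\E\pi(u)=1/N$.

\emph{Proof of \eqref{eq:lower}.} We may assume $\lambda\leq1$. The right-hand side does not depend on $\bm{A}$, so it suffices to treat one $M$ that maximizes it. Set $\tau\defeq(M/U)^{2/3}$. Fix encoders and define
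\[
\rho(u)\defeq\pi(u)\ind\{\pi(u)<\tau\},\qquad b\defeq\E\sum_u\rho(u).
\]
The list $\{u:\pi(u)\geq\tau\}$ has at most $1/\tau$ elements and misses the transmitted pair with probability $b$.

We first turn this list into a communication code. Choose independent uniform $M$-subsets $\mc{M}_1,\mc{M}_2$ of $\mc{U}$ and transmit a uniform pair from $\mc{M}_1\times\mc{M}_2$. The decoder outputs a list element in $\mc{M}_1\times\mc{M}_2$ if there is one. Averaged over the subsets, the transmitted pair is uniform on $\mc{U}^2$. Given this pair and $\msf{y}$, any other pair lies in $\mc{M}_1\times\mc{M}_2$ with probability at most $(M-1)/(U-1)\leq M/U$. Hence
\begin{equation}
\label{eq:list}
\eps_I(M,\bm{G})\leq b+\frac{M}{U\tau}=b+(M/U)^{1/3}.
\end{equation}

Next we show that the posterior mass outside the list says little about the function. For $w\in\mc{W}$, let
\[
v_w\defeq\sum_u\rho(u)\bigl(\ind\{a(u)=w\}-1/W\bigr).
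\]
With expectations taken over $\msf{y}$, the best decoder for $a$ succeeds with probability
\begin{equation}
\label{eq:success}
\E\max_w\sum_{u:a(u)=w}\pi(u)\leq1-b+\frac bW+\E\max_wv_w\leq1-b+\frac bW+\Bigl(\E\sum_wv_w^2\Bigr)^{1/2}.
\end{equation}
The matrix $Q(u,u')\defeq N\E[\rho(u)\rho(u')]$ is symmetric and nonnegative. Its row sums are at most $1$, and its diagonal entries are at most $\tau$. Order the pairs arbitrarily and put
\[
\xi_u\defeq\sum_{u'<u}Q(u,u')\ind\{a(u)=a(u')\},\qquad\mu_u\defeq\frac1W\sum_{u'<u}Q(u,u').
\]
Expanding the squares gives
\[
\E\sum_wv_w^2=\frac1N\sum_{u,u'}Q(u,u')\bigl(\ind\{a(u)=a(u')\}-1/W\bigr)\leq\tau+\frac2N\sum_u(\xi_u-\mu_u).
\]

Now let the function be random and expose its entries in the chosen order. Then $\xi_u\in[0,1]$ has conditional mean $\mu_u\leq1/W$. By Lemma~\ref{lem:martingale}, the last display is at most $\tau+10\sqrt\lambda$, except with probability $W^{-3\lambda N}=X^{-3U}$. Outside an event of probability $X^{-U}$, this holds for all $X^{2U}$ encoder pairs. By \eqref{eq:success}, every code then has error probability at least
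\[
(1-1/W)b-\sqrt\tau-\sqrt{10}\,\lambda^{1/4},
\]
with $b$ determined by its encoders. Together with \eqref{eq:list}, this proves \eqref{eq:lower}.

\emph{Proof of \eqref{eq:upper}.} For each $u$, draw $\sigma(u)$ from the distribution of the decoded pair when the separation scheme transmits $u$. Then
\[
N\bigl(\esep(\bm{A},\bm{G})-(1-1/W)\eps_I(U,\bm{G})\bigr)=\E_\sigma S_\sigma,
\]
where
\[
S_\sigma\defeq\sum_{u:\sigma(u)\neq u}\bigl(\ind\{a(u)\neq a(\sigma(u))\}-(1-1/W)\bigr).
\]
Fix $\sigma$. Each component of the multigraph with edges $\{u,\sigma(u)\}$, $\sigma(u)\neq u$, has at most one cycle, where a double edge counts as a cycle. Setting aside one edge of each cycle splits the at most $N$ edges into two forests, of sizes $N_1$ and $N_2$.

For a random function, the Cauchy--Schwarz inequality, forest independence, and Hoeffding's lemma give
\[
\E_{\bm{A}}e^{tS_\sigma}\leq\bigl(e^{t^2N_1/2}e^{t^2N_2/2}\bigr)^{1/2}\leq e^{t^2N/4}.
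\]
By Jensen's inequality, the same bound holds with $\E_\sigma S_\sigma$ in place of $S_\sigma$. Markov's inequality with $t=2U^{-1/2}$ shows that \eqref{eq:upper} fails with probability at most $e^{-U}$. Finally, $X^{-U}+e^{-U}\leq2^{1-U}$.
\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:small}}
\label{sec:p_small}

We show that a code for a random function also lets the receiver decode the message pair, apart from $15UD$ exceptional pairs. We then find a subcode avoiding these pairs.

Fix encoders. The \emph{sampling decoder} draws a pair from the posterior $\pi$. When $u$ is sent, it outputs $u'$ with probability
\[
K(u,u')\defeq N\E[\pi(u)\pi(u')],
\]
which is symmetric in $u$ and $u'$. Define
\[
d(u)\defeq\sum_{u'\neq u}K(u,u'),\qquad c(u)\defeq\sum_{u':a(u')\neq a(u)}K(u,u').
\]
These are the probabilities of obtaining a wrong pair and a wrong function value. Let $\delta$ be the least error probability for $a$ with the given encoders, and let $p_w$ be the posterior probability of the value $w$. Then
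\begin{equation}
\label{eq:twice}
\frac1N\sum_uc(u)=\E\Bigl(1-\sum_wp_w^2\Bigr)\leq2\,\E\bigl(1-\max_wp_w\bigr)=2\delta .
\end{equation}

View $K$ as edge weights on the complete graph on $\mc{U}^2$, and fix a cut of maximum weight. The cut does not depend on $a$. Each $u$ has weight at least $d(u)/2$ to the opposite side, since otherwise moving $u$ would increase the cut. Divide this crossing weight according to the function value at the other endpoint, and let $w(u)$ be a value with the largest share, breaking ties by a fixed rule. Call $u$ \emph{lucky} if $a(u)=w(u)$. Any value other than $w(u)$ has at most half of the crossing weight, so
\begin{equation}
\label{eq:unlucky}
c(u)\geq d(u)/4\qquad\text{if $u$ is not lucky.}
\end{equation}

Order the pairs so that their values of $d$ are $d_1\geq\cdots\geq d_N$, and put $d_{N+1}\defeq0$. Let the function be random. Given its values on one side of the cut, the pairs on the other side are lucky independently with probability $1/W$. Apply Lemma~\ref{lem:prefix} to each side with $s=3UD$. Except with probability $2W^{-3UD}\leq2X^{-3U}$, for every $j$ at most $3j/5+6UD$ of the first $j$ pairs are lucky. Outside an event of probability $2X^{-U}\leq2^{1-U}$, this holds for all encoder pairs. Fix such a function and its optimal encoders, so that $\delta=\eps(\bm{A},\bm{G})$.

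Let $t\defeq15UD$. The number $L_j$ of unlucky pairs among the first $j$ is at least $\frac25\max\{j-t,0\}$. Summation by parts gives
\[
\sum_{u\text{ unlucky}}d(u)=\sum_{j=1}^N(d_j-d_{j+1})L_j\geq\frac25\sum_{j>t}d_j .
\]
By \eqref{eq:twice} and \eqref{eq:unlucky}, the left-hand side is at most $8N\delta$. Hence
\[
\sum_{j>t}d_j\leq20N\delta .
\]

Call the first $t$ pairs \emph{exceptional}, and choose $M$ columns uniformly at random. In expectation they contain at most $15DM\leq U/4$ exceptional pairs, and the sum of $d$ over their other pairs is at most $20UM\delta$. A nonnegative random variable exceeds twice its mean with probability strictly below $1/2$. So for some choice of columns, these two quantities are at most $U/2$ and $40UM\delta$.

At least $U/2\geq M$ rows have no exceptional pair in the chosen columns. Keep the $M$ such rows with the smallest sums of $d$ over these columns. On the resulting $M\times M$ submatrix, $d$ sums to at most $80M^2\delta$. Restrict the encoders to these rows and columns and retain the original sampling decoder, replacing any output outside the submatrix by a fixed pair inside it. This communication code has average error probability at most $80\delta$, and an optimal deterministic decoder does at least as well.
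\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:multi}}
\label{sec:p_multi}

Apply Theorems~\ref{thm:error} and~\ref{thm:small} to $\bm{G}^{\otimes n}$ for every $n\leq U$. This excludes a fraction at most $U2^{2-U}$ of the functions. Fix a remaining function. For $n\leq\sqrt U$, the channel $\bm{G}^{\otimes n}$ has $\lambda^{1/4}=O(U^{-1/8})$.

\emph{Part (a).} Let $M\defeq\lfloor(\eta/6)^3U\rfloor$ and $\ell\defeq\lceil U/M\rceil=O(\eta^{-3})$. Since $C>0$, each user has two inputs that induce different output distributions for some fixed input of the other user. Let the users take turns on these two point-to-point channels. The random-coding bound at the cutoff rate \cite{gallager} gives a constant $c>0$ with
\[
\eps_I(\ell,\bm{G}^{\otimes r})\leq2\ell\,2^{-c\lfloor r/2\rfloor}.
\]
This is at most $\eta/3$ if $\kappa$ is large enough. For large $U$ we have $n+r\leq U$, and \eqref{eq:upper}, \eqref{eq:concat}, and \eqref{eq:lower} yield
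\begin{align*}
\esep(\bm{A},\bm{G}^{\otimes(n+r)})&\leq(1-1/W)\eps_I(M,\bm{G}^{\otimes n})+\eta/3+U^{-1/2}\\
&\leq\eps(\bm{A},\bm{G}^{\otimes n})+2\eta/3+O(U^{-1/8}).
\end{align*}
The last term is at most $\eta/3$ for large $U$, because $\eta\geq U^{-1/9}$.

\emph{Part (b).} The second claim follows from \eqref{eq:trivial} and the coding theorem. For the first, monotonicity in $n$ lets us take $n=\lfloor(1-\alpha)\log(U)/C\rfloor$. With $M\defeq\lfloor U/\log U\rfloor$, we have $\log(M)/n\to C/(1-\alpha)>C$. The strong converse gives $\eps_I(M,\bm{G}^{\otimes n})\to1$, and both correction terms in \eqref{eq:lower} vanish.

\emph{Part (c).} Take $\nu$ minimal. By \eqref{eq:trivial} and \eqref{eq:concat},
\[
n\defeq n_0(\bm{A})\leq n_0(\bm{A}_I)\leq\nu\lceil\log U\rceil .
\]
Thus $\bm{G}^{\otimes n}$ has $D=O(\log U)$, and Theorem~\ref{thm:small} gives $\eps_I(M,\bm{G}^{\otimes n})=0$ for some $M=\Omega(U/\log U)$. By \eqref{eq:concat}, a further $\nu\lceil\log(U/M)\rceil=O(\log\log U)$ uses suffice to carry $U$ messages per user without error.
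\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:block}}
\label{sec:p_block}

Randomness enters only through three properties of the single matrix $\bm{A}$. The following lemma is proved in Appendix~\ref{app:generic}.

\begin{lemma}
\label{lem:generic}
All but a fraction $3U^{-T}+U^2W^{-U}$ of the matrices in $\mc{A}(U,W)$ have these properties.
\begin{itemize}
\item[(P1)] There are no distinct rows $r_1,\ldots,r_T$ and distinct columns $c_1,\ldots,c_T$ with $a(r_j,c_l)=a(r_l,c_j)$ for all $j,l$.
\item[(P2)] There are no $T$ columns and forest with $T$ edges on the row indices such that every two adjacent rows agree in all these columns. The same holds for the transpose.
\item[(P3)] No two rows and no two columns are equal.
\end{itemize}
\end{lemma}

\emph{Part (a).} Fix such a matrix and an embedding $h_1,h_2$. By (P3), both maps are injective. A \emph{collision} is a quadruple $(\bm{u},\bm{v},\bm{u}',\bm{v}')$ of vectors in $\mc{U}^k$ with
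\begin{equation}
\label{eq:collision}
h_1(\bm{u})+h_2(\bm{v})=h_1(\bm{u}')+h_2(\bm{v}').
\end{equation}
Let $E$ be the number of collisions. By Jensen's inequality,
\begin{equation}
\label{eq:renyi}
H(\msf{z})\geq-\log\sum_z\Pp(\msf{z}=z)^2=\log(U^{4k}/E).
\end{equation}
Call a collision \emph{split} if for every $i$ we have $u_i=u_i'$ or $v_i=v_i'$, and let $E'$ be the number of split collisions. We rearrange \eqref{eq:collision} in two ways, first to compare $E$ with $E'$ and then to bound $E'$.

For a group element $g$, let
\[
\mc{P}_g\defeq\{(\bm{u},\bm{v}):h_1(\bm{u})-h_2(\bm{v})=g\}.
\]
Equation \eqref{eq:collision} says that $(\bm{u},\bm{v}')$ and $(\bm{u}',\bm{v})$ lie in the same $\mc{P}_g$. Hence $E=\sum_g\card{\mc{P}_g}^2$. Moreover, any two elements $(\bm{u},\bm{v}')$ and $(\bm{u}',\bm{v})$ of $\mc{P}_g$ satisfy $a(u_i,v_i)=a(u_i',v_i')$ for all $i$.

Project $\mc{P}_g$ onto coordinate $i$ and view the result as a bipartite graph between rows and columns of $\bm{A}$. A matching of size $T$ in this graph would violate (P1). By K\H{o}nig's theorem, the graph has a vertex cover of size less than $T$. Label each element of $\mc{P}_g$, in every coordinate, by a cover vertex incident to its edge. This partitions $\mc{P}_g$ into at most $T^k$ classes. Two elements of one class share a row or a column in each coordinate, so they give a split collision. By the Cauchy--Schwarz inequality, there are at least $\card{\mc{P}_g}^2/T^k$ such ordered pairs. Therefore
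\begin{equation}
\label{eq:split}
E\leq T^kE'.
\end{equation}

Now fix disjoint sets $\mc{I},\mc{J}\subseteq\{1,\ldots,k\}$ and put $s\defeq\card{\mc{I}}+\card{\mc{J}}$. Define
\begin{align*}
\mc{R}_g&\defeq\{(\bm{u},\bm{u}'):\bm{u},\bm{u}'\text{ differ exactly on }\mc{I},\ h_1(\bm{u})-h_1(\bm{u}')=g\},\\
\mc{S}_g&\defeq\{(\bm{v},\bm{v}'):\bm{v},\bm{v}'\text{ differ exactly on }\mc{J},\ h_2(\bm{v}')-h_2(\bm{v})=g\}.
\end{align*}
The split collisions with difference sets $\mc{I},\mc{J}$ number $\sum_g\card{\mc{R}_g}\card{\mc{S}_g}$, and
\begin{equation}
\label{eq:totals}
\sum_g\card{\mc{R}_g}\leq U^{k+\card{\mc{I}}},\qquad\sum_g\card{\mc{S}_g}\leq U^{k+\card{\mc{J}}}.
\end{equation}

Fix $g$ with both sets nonempty. Let $p_i$ be the number of values of $u_i$ occurring in $\mc{R}_g$, and $q_i$ the number of values of $v_i$ occurring in $\mc{S}_g$. Take $i\in\mc{I}$. Every element of $\mc{R}_g$ forms a collision with every element of $\mc{S}_g$, and $v_i=v_i'$. Thus
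\[
u_i\neq u_i'\quad\text{and}\quad a(u_i,v_i)=a(u_i',v_i)\qquad\text{for all }(\bm{u},\bm{u}')\in\mc{R}_g,\ (\bm{v},\bm{v}')\in\mc{S}_g .
\]
If $p_i\geq2T$, the graph with edges $\{u_i,u_i'\}$ has at least $2T$ nonisolated vertices, so it contains a forest with $T$ edges. Property (P2) then forces $q_i<T$. In either case $p_iq_i\leq2TU$. The same bound holds for $i\in\mc{J}$ by symmetry, and $p_iq_i\leq U^2$ for all other $i$.

By injectivity, $g$ and $\bm{u}$ determine $\bm{u}'$, and $g$ and $\bm{v}$ determine $\bm{v}'$. Consequently
\[
\card{\mc{R}_g}\card{\mc{S}_g}\leq\prod_{i=1}^kp_iq_i\leq(2T)^sU^{2k-s}.
\]
With \eqref{eq:totals} and the Cauchy--Schwarz inequality, this gives
\[
\sum_g\card{\mc{R}_g}\card{\mc{S}_g}\leq(2T)^{s/2}U^{k-s/2}\sum_g\sqrt{\card{\mc{R}_g}\card{\mc{S}_g}}\leq(2T)^{s/2}U^{2k}.
\]
Summing over disjoint $\mc{I},\mc{J}$ yields
\[
E'\leq(1+2\sqrt{2T})^kU^{2k}\leq(4\sqrt T)^kU^{2k}.
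\]
By \eqref{eq:split}, $E\leq(4T^{3/2})^kU^{2k}=2^{\gamma k}U^{2k}$. Substituting in \eqref{eq:renyi} proves (a).

\emph{Part (b).} Let $\bm{\msf{y}}$ be the channel output. The sum is a function of the messages and takes at most $U^{2k}$ values. By (a) and Fano's inequality,
\[
\Delta\defeq H(\bm{\msf{u}},\bm{\msf{v}}|\bm{\msf{y}})\leq H(\bm{\msf{u}},\bm{\msf{v}}|\msf{z})+H(\msf{z}|\bm{\msf{y}})\leq k\gamma+1+2\delta k\log U .
\]
Each of $I(\bm{\msf{u}};\bm{\msf{y}}|\bm{\msf{v}})$, $I(\bm{\msf{v}};\bm{\msf{y}}|\bm{\msf{u}})$, and $\frac12I(\bm{\msf{u}},\bm{\msf{v}};\bm{\msf{y}})$ is at least $k\log U-\Delta$. As in the usual MAC converse \cite{ct}, each is at most $n$ times the corresponding term of \eqref{eq:capacity}, with $\msf{q}$ a uniform time index. Hence $nC\geq k\log U-\Delta$, which proves (b).
\hfill\IEEEQED

\appendices

\section{Proofs of Lemmas~\ref{lem:martingale} and~\ref{lem:prefix}}
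\label{app:tails}

For Lemma~\ref{lem:martingale}, put $t\defeq\sqrt\lambda\ln W$. Since $\lambda\leq1$, the exponential series gives $e^t-1-t\leq\lambda W$. By convexity, $e^{t\xi}\leq1+\xi(e^t-1)$ for $\xi\in[0,1]$. Given the past, $e^{t(\xi_j-\mu_j)}$ therefore has conditional mean at most
\[
\exp\bigl(\mu_j(e^t-1-t)\bigr)\leq e^\lambda\leq W^{2\lambda}.
\]
By Markov's inequality, the probability in question is at most $W^{2\lambda N}e^{-5t\sqrt\lambda N}=W^{-3\lambda N}$.

For Lemma~\ref{lem:prefix}, each step multiplies $W^{\msf{F}_j}$ by an independent factor of mean $2-1/W$. This is at most $W^{3/5}$: indeed $3/2<2^{3/5}$, $5/3<3^{3/5}$, and $2<W^{3/5}$ for $W\geq4$. So $W^{\msf{F}_j-3j/5}$ is a nonnegative supermartingale starting at $1$. By the maximal inequality, it ever reaches $W^s$ with probability at most $W^{-s}$.
\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:generic}}
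\label{app:generic}

Let the function be random, and note that $W^{T-1}\geq U^6$.

For (P1), there are at most $U^{2T}$ choices of rows and columns. Each imposes $T(T-1)/2$ equalities on disjoint pairs of entries. The failure probability is at most $U^{2T}W^{-T(T-1)/2}\leq U^{-T}$.

For (P2), there are at most $U^{3T}$ choices of forest and columns. The required equalities form a forest with $T^2$ edges on the positions of the matrix. By forest independence, the failure probability, including the transpose, is at most $2U^{3T}W^{-T^2}\leq2U^{-3T}$.

Property (P3) fails with probability at most $2\binom U2W^{-U}\leq U^2W^{-U}$. Adding the three bounds completes the proof.
\hfill\IEEEQED

\end{document}
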